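\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\drr}{\,\frac{\mathrm{d}r}{r}}
\newcommand{\lin}{_{\textsc{l}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of two-bubble resolution]{An elementary proof of soliton
resolution\\ for two-bubble equivariant wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jendrej and Lawrie showed that an equivariant wave map $\bR^{1+2}\to\bS^2$ which splits into
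two bubbles of opposite signs and radiation along one sequence of times does so along all
times. We give a short proof of this theorem, for every equivariance degree, in both the
blow-up and the global case. It rests on a monotonicity formula whose multiplier is the
Bogomol'nyi defect $r\partial_r\psi+k\sin\psi$, and it uses no modulation analysis, profile
decomposition or threshold scattering theorem. As in their work, soliton resolution for
topologically trivial maps below four times the energy of the bubble, for $k\in\{1,2\}$,
then follows from the sequential results of C\^ote and of Jia and Kenig.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Fix an integer $k\ge1$. A $k$-equivariant wave map $\bR^{1+2}\to\bS^2$ is determined by its
polar angle $\psi(t,r)$, which solves
\begin{equation}\label{eq:wm}
\partial_t^2\psi-\partial_r^2\psi-\frac1r\partial_r\psi+k^2\frac{\sin2\psi}{2r^2}=0.
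\end{equation}
Bold letters denote states $\bs u=(u,\dot u)$, and $\bs\psi=(\psi,\partial_t\psi)$ for a
solution. We write $\Lambda:=r\partial_r$ and $L^2:=L^2(r\,\mathrm{d}r)$. The energy and the
energy norm on an interval $I\subset(0,\infty)$ are
\[
E(\bs u;I):=\int_I\big((r\dot u)^2+(\Lambda u)^2+k^2\sin^2u\big)\drr,\qquad
\|\bs u\|_{\cE(I)}^2:=\int_I\big((r\dot u)^2+(\Lambda u)^2+k^2u^2\big)\drr .
\]
We have dropped the customary factor $\pi$ from the energy. We often specify $I$ by its
endpoints, and omit it when $I=(0,\infty)$. Both \eqref{eq:wm} and $E$ are unchanged by the
rescaling $\psi\mapsto\psi(t/\lambda,r/\lambda)$.

Each state of finite energy belongs to one of the classes $\cE_{\ell,m}$, $\ell,m\in\bZ$,
defined by $u(0)=\ell\pi$ and $u(\infty)=m\pi$. We set $\cE:=\cE_{0,0}$ and
$\bs\pi:=(\pi,0)$. The \emph{bubbles} are the stationary solutions
\[
\bs Q_\lambda:=(Q(\cdot/\lambda),0)\in\cE_{0,1},\qquad Q(r):=2\arctan r^k.
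\]
One has $\Lambda Q=k\sin Q$ and $E(\bs Q)=4k$. By a \emph{linear wave} we mean a solution,
with values in $\cE$, of
\begin{equation}\label{eq:lin}
\partial_t^2\psi\lin-\partial_r^2\psi\lin-\frac1r\partial_r\psi\lin+\frac{k^2}{r^2}\psi\lin=0.
\end{equation}
For a solution on $[0,T_+)$, the self-similar scale is $\tau(t):=T_+-t$ if $T_+<\infty$, and
$\tau(t):=t$ if $T_+=\infty$. We write $a\ll b$ for $a/b\to0$, and $o_\cE(1)$ for a term
tending to $0$ in $\cE$.

\subsection{Threshold theorems and soliton resolution}
Struwe \cite{Struwe} showed that a singularity of \eqref{eq:wm} always involves the
concentration of a bubble. C\^ote, Kenig, Lawrie and Schlag \cite{CKLS} proved that solutions
in $\cE$ with $E<2E(\bs Q)$ scatter. The dynamics at the level $E=2E(\bs Q)$ were classified
by Jendrej and Lawrie \cite{JL1} for $k\ge2$ and by Rodriguez \cite{R} for $k=1$: such a
solution scatters in at least one time direction. These two papers combine
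concentration-compactness with a fine modulation analysis of the interacting bubbles.

For arbitrary energy, C\^ote \cite{Cote15} and Jia and Kenig \cite{JK} obtained a
decomposition into bubbles and radiation along a sequence of times. Jendrej and Lawrie
\cite{JL} passed from a sequence to all times in the case of two bubbles, using a nonlinear
profile decomposition and the theorems of \cite{CKLS,JL1,R}. The restriction on the number of
bubbles was later removed by Duyckaerts, Kenig, Martel and Merle \cite{DKMM} for $k=1$, by
channels of energy, and by Jendrej and Lawrie \cite{JL2} for all $k$, by a study of collision
intervals. Both proofs use profile decompositions and multi-bubble modulation analysis.

\subsection{Statement of the results}
We give new proofs of the two theorems of \cite{JL}.

\begin{mainthm}\label{thm:1}
Let $k\in\{1,2\}$, and let $\bs\psi:[0,T_+)\to\cE$ be a forward maximal solution of
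\eqref{eq:wm} with $E(\bs\psi)<4E(\bs Q)$. Then $\bs\psi$ behaves in one of the following
ways as $t\to T_+$, where $\iota\in\{-1,1\}$ and $\bs\psi\lin^*$ is a linear wave.
\begin{enumerate}[(i)]
\item (Scattering) $T_+=\infty$ and $\bs\psi(t)=\bs\psi\lin^*(t)+o_\cE(1)$.
\item (One-bubble blow-up) $T_+<\infty$ and
$\bs\psi(t)=\iota(\bs Q_{\lambda(t)}-\bs\psi_0^*)+o_\cE(1)$, with $\bs\psi_0^*\in\cE_{0,1}$
and $\lambda(t)\ll T_+-t$.
\item (Two-bubble blow-up) $T_+<\infty$ and
$\bs\psi(t)=\iota(\bs Q_{\lambda(t)}-\bs Q_{\mu(t)})+\bs\psi_0^*+o_\cE(1)$, with
$\bs\psi_0^*\in\cE$ and $\lambda(t)\ll\mu(t)\ll T_+-t$.
\item (Global two-bubble) $T_+=\infty$ and
$\bs\psi(t)=\iota(\bs Q_{\lambda(t)}-\bs Q_{\mu(t)})+\bs\psi\lin^*(t)+o_\cE(1)$, with
$\lambda(t)\ll\mu(t)\ll t$.
\end{enumerate}
\end{mainthm}

Given the sequential decomposition, the substance of Theorem~\ref{thm:1} lies in the next
statement.

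\begin{mainthm}\label{thm:2}
Let $k\ge1$, $m\in\bZ$, $\iota\in\{-1,1\}$, and let $\bs\psi:[0,T_+)\to\cE_{0,m}$ solve
\eqref{eq:wm}. Consider either of the following situations.
\begin{enumerate}[1.]
\item (Blow-up case.) $T_+<\infty$, and $\bs\psi^*(t)=\bs\psi_0^*\in\cE_{0,m}$ does not
depend on $t$.
\item (Global case.) $T_+=\infty$, and $\bs\psi^*(t)$ is a linear wave.
\end{enumerate}
Suppose that, for some $t_n\to T_+$ and $\lambda_n\ll\mu_n\ll\tau(t_n)$,
\[
\bs\psi(t_n)=\iota(\bs Q_{\lambda_n}-\bs Q_{\mu_n})+\bs\psi^*(t_n)+o_\cE(1)
\quad\text{as }n\to\infty.
\]
Then there are $T_0<T_+$ and continuous $\lambda,\mu:[T_0,T_+)\to(0,\infty)$ with
$\lambda(t)\ll\mu(t)\ll\tau(t)$ and
\[
\bs\psi(t)=\iota(\bs Q_{\lambda(t)}-\bs Q_{\mu(t)})+\bs\psi^*(t)+o_\cE(1)
\quad\text{as }t\to T_+.
\]
\end{mainthm}

\subsection{Comments on the results}
The statements are those of \cite{JL}, except that we absorb the sign $\iota$ into the
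radiation of a two-bubble. Only the proof is new. For Theorem~\ref{thm:2} we quote nothing
beyond the local Cauchy theory and one classical property of linear waves, both recalled in
Section~\ref{ssec:cauchy}. Theorem~\ref{thm:1} needs in addition the sequential decomposition
of \cite{Cote15,JK}, exactly as in \cite{JL}. This is the only place where $k\le2$ is used.

Wave maps with two bubbles of opposite signs were constructed by Jendrej \cite{J} in infinite
time, and by Jendrej and Krieger \cite{JKr} in finite time.

\subsection{Comments on the proofs}
A state in $\cE$ with energy close to $8k=2E(\bs Q)$ is near a two-bubble as soon as $|u|$
comes close to $\pi$ somewhere (Lemma~\ref{lem:var}). We therefore measure the distance to
two-bubbles by
\begin{equation}\label{eq:delta}
\delta(u):=1+\cos M(u),\qquad M(u):=\min(\|u\|_{L^\infty},\pi).
\end{equation}
The heart of the paper is the following no-return property.

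\begin{proposition}\label{prop:nr}
For every $\eta>0$ there is $\eps>0$ with the following property. If $\bs u:[a,b]\to\cE$
solves \eqref{eq:wm} and
\[
|E(\bs u)-8k|\le\eps,\qquad\delta(u(a))\le\eps,\qquad\delta(u(b))\le\eps,
\]
then $\delta(u(t))<\eta$ for all $t\in[a,b]$.
\end{proposition}

Theorem~\ref{thm:2} follows by cutting off the radiation and applying
Proposition~\ref{prop:nr} on $[t_n,t_{n+1}]$.

To prove the proposition we use a truncation $Z$ of
$\int\partial_tu\,(\Lambda u+k\sin u)\,r\ud r$. Let
$N^2:=\|\partial_tu\|_{L^2}^2+\delta(u)^2$. Near two-bubbles, and up to errors due to $\eps$,
we show that
\[
-Z'\gtrsim N^2,\qquad|Z|\lesssim N^{1+\frac1{2k}}.
\]
The first bound comes from completing a square, $2k(1-c)^2+8kc=2k(1+c)^2$, in which $8k$ is
the energy and $c=\cos M(u)$. The second is superlinear because the multiplier vanishes on
the outer bubble $\pi-Q_\mu$. Together they control $\int N\ud t$, hence the distance
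travelled by $u$ in $L^2$. This replaces modulation analysis. Adding to $Z$ a multiple of the
virial functional gives a quantity which is monotone far from two-bubbles as well. This
replaces concentration-compactness.

Several ideas come from earlier work. Excluding a return by integrating a localized virial
identity is the strategy of \cite{JL1,R,JL2}, and goes back to Duyckaerts and Merle \cite{DM}
and Nakanishi and Schlag \cite{NS}. Our bound on $\int N\ud t$ is a counterpart of the bound
on $\int(\lambda/\mu)^{k/2}\ud t$ obtained by modulation in \cite{JL1}. Virial identities were
combined with zeroth order multipliers by C\^ote, Kenig and Merle \cite{CKM} and, with a
nonlinear multiplier, in \cite{JK}. The factorization of Bogomol'nyi \cite{Bog} is central to
the blow-up analysis of \cite{RS,RR}. Finally, we follow \cite{JL} in showing that
$E(\bs\psi-\bs\psi^*)\to2E(\bs Q)$ and then recognizing two-bubbles variationally. To our
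knowledge, the estimates on $Z$ are new.

\section{Preliminaries}

Implicit constants depend only on $k$, unless stated otherwise.

\subsection{Cauchy theory and local energy}\label{ssec:cauchy}
We use the following standard facts; see \cite{STZ}, \cite[Chapter~8]{SS} and
\cite[Section~2]{JL1}.
\begin{enumerate}[(C1)]
\item Each state of finite energy gives rise to a unique maximal solution $\bs u$ of
\eqref{eq:wm}. It is continuous with values in its class, and its energy is constant. If its
interval of existence has a finite endpoint $T$, then $E(\bs u(t);0,|T-t|)\not\to0$ as
$t\to T$.
\item Two solutions which agree for $r\le R$ at time $s$ agree for $r\le R-|t-s|$ at time
$t$. Moreover,
\begin{equation}\label{eq:fsp}
E(\bs u(t);R+|t-s|,\infty)\le E(\bs u(s);R,\infty).
\end{equation}
\end{enumerate}
Linear waves satisfy \eqref{eq:fsp} with $\|\cdot\|_\cE^2$ in place of $E$. Since
$r^{-k}\psi\lin$ is a radial free wave in dimension $2k+2$, they also leave the interior of
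the light cone \cite[Theorem~4]{CKS}:
\begin{equation}\label{eq:cone}
\lim_{A\to\infty}\limsup_{t\to\infty}\|\bs\psi\lin(t)\|_{\cE(0,t-A)}=0.
\end{equation}

The quantity $E(\,\cdot\,;I)^{1/2}$ is at most $\|\cdot\|_{\cE(I)}$, and it satisfies the
triangle inequality because $|\sin(x+y)|\le|\sin x|+|\sin y|$. We also have
\begin{equation}\label{eq:tv}
2k\,\Big|\int_{u(r_1)}^{u(r_2)}|\sin x|\ud x\Big|\le E(\bs u;r_1,r_2),
\end{equation}
so each solution of finite energy is bounded. If $u$ tends to $0$ at one end of $I$, then
$\|u\|_{L^\infty(I)}\le\|\bs u\|_{\cE(I)}$, and \eqref{eq:tv} shows that
\begin{equation}\label{eq:small}
E(\bs u;I)\le1\quad\Longrightarrow\quad
\|u\|_{L^\infty(I)}\le\frac\pi3\ \text{ and }\ \|\bs u\|_{\cE(I)}^2\lesssim E(\bs u;I).
\end{equation}

\subsection{Bubbles and two-bubbles}
To a state $\bs u$ we associate the functions
\[
v:=r\dot u,\qquad w:=\Lambda u+k\sin u,\qquad\wt w:=\Lambda u-k\sin u.
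\]
Expanding the squares gives the Bogomol'nyi identities
\begin{equation}\label{eq:bog}
E(\bs u;r_1,r_2)=\int_{r_1}^{r_2}(v^2+w^2)\drr+2k\big[\cos u\big]_{r_1}^{r_2}
=\int_{r_1}^{r_2}(v^2+\wt w^2)\drr-2k\big[\cos u\big]_{r_1}^{r_2}.
\end{equation}
Let $\bs u\in\cE$, and choose $r_0>0$ with $|u(r_0)|=M(u)$. Using the second identity on
$(0,r_0)$ and the first on $(r_0,\infty)$, we obtain
\begin{equation}\label{eq:excess}
\|\dot u\|_{L^2}^2+\int_{r_0}^\infty w^2\drr\le E(\bs u)-8k+4k\delta(u).
\end{equation}

The next lemma is known; compare \cite{Cote05} and \cite[Lemma~2.13]{JL1}. We include a proof.

\begin{lemma}\label{lem:var}\leavevmode
\begin{enumerate}[1.]
\item If $\bs u_n\in\cE_{0,1}$ and $E(\bs u_n)\to4k$, then
$\bs u_n=\bs Q_{\lambda_n}+o_\cE(1)$ for some $\lambda_n>0$.
\item If $\bs u_n\in\cE$, $E(\bs u_n)\to8k$ and $\delta(u_n)\to0$, then
$\bs u_n=\iota_n(\bs Q_{\lambda_n}-\bs Q_{\mu_n})+o_\cE(1)$ for some signs $\iota_n$ and
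scales $\lambda_n\ll\mu_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Rescale so that $u_n(1)=\pi/2=Q(1)$. By \eqref{eq:bog}, $v_n$ and $\wt w_n$ tend to $0$ in
$L^2(\mathrm{d}r/r)$. Since $\Lambda(u_n-Q)=k(\sin u_n-\sin Q)+\wt w_n$, Gronwall's
inequality gives $u_n\to Q$ locally uniformly on $(0,\infty)$, and then $\bs u_n\to\bs Q$ in
$\cE(1/R,R)$ for every $R>1$. The energy of $\bs u_n$ outside $(1/R,R)$ thus converges to that
of $\bs Q$, which is small for large $R$. We conclude by applying \eqref{eq:small} to
$\bs u_n$ on $(0,1/R)$ and to $\bs\pi-\bs u_n$ on $(R,\infty)$.

2. By \eqref{eq:excess}, $\dot u_n\to0$ in $L^2$. After rescaling and changing signs,
$u_n(1)=\pi-\alpha_n$ with $\alpha_n\to0$. Define
\[
(f_n,g_n):=(u_n,\ \alpha_nr)\ \text{ for }r\le1,\qquad
(f_n,g_n):=(\pi-\alpha_n/r,\ \pi-u_n)\ \text{ for }r\ge1.
\]
Then $\bs u_n=(f_n-g_n,0)+o_\cE(1)$. The states $(f_n,0)$ and $(g_n,0)$ lie in $\cE_{0,1}$,
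so each has energy at least $4k$, and the sum of their energies tends to $8k$. By part~1 they
are of the form $\bs Q_{\lambda_n}+o_\cE(1)$ and $\bs Q_{\mu_n}+o_\cE(1)$. Finally,
$f_n(1)\to\pi$ and $g_n(1)\to0$ give $\lambda_n\to0$ and $\mu_n\to\infty$.
\end{proof}

\section{The no-return property}

\subsection{Monotonicity formulas}
Set $\gamma:=(10k)^{-2}$ and $L:=e^{1/\gamma}$. Let $\chi(r)$ be equal to $1$ on $(0,1]$, to
$1-\gamma\log r$ on $[1,L]$, and to $0$ on $[L,\infty)$. Thus $|\Lambda\chi|\le\gamma$. For
$R\ge1$ put $\chi_R:=\chi(\cdot/R)$. Given a solution $\bs u(t)\in\cE$ of \eqref{eq:wm}, we
write $\delta(t):=\delta(u(t))$ and
\[
Z:=\int_0^\infty\chi\,\partial_tu\;w\;r\ud r,\qquad
V:=\int_0^\infty\chi_R\,\partial_tu\,\Lambda u\;r\ud r,\qquad
N:=\big(\|\partial_tu\|_{L^2}^2+\delta^2\big)^{1/2}.
\]
The function $N$ is continuous in time and invariant under rescaling. We have
\[
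r^2\partial_t^2u=\Lambda^2u-k^2\sin u\cos u=\Lambda w-kw\cos u,\qquad
\partial_tw=(\Lambda+k\cos u)\partial_tu,
\]
so integration by parts gives
\begin{align}
-Z'&=\int_0^\infty\Big(\chi v^2+k\chi\,(w^2-v^2)\cos u
+\tfrac12\Lambda\chi\,(v^2+w^2)\Big)\drr,\label{eq:Z}\\
-V'&=\int_0^\infty\Big(\chi_Rv^2
+\tfrac12\Lambda\chi_R\,\big(v^2+(\Lambda u)^2-k^2\sin^2u\big)\Big)\drr.\label{eq:V}
\end{align}
These identities hold for all solutions of finite energy. Indeed, for weights in
$C_c^\infty(0,\infty)$ their time-integrated forms follow by mollification, and one passes to
$\chi$ and $\chi_R$ by dominated convergence.

\begin{lemma}\label{lem:key}
Let $|E(\bs u)-8k|\le\eps\le1$. At any time when $E(\bs u(t);1,\infty)\le1$, we have
\begin{equation}\label{eq:global}
-(Z+2kV)'\ge\tfrac13N^2-k\eps-\tfrac1{10}R^{-2}.
\end{equation}
If in addition $\delta\le\frac1{2k}$ and $N\ge\eps$ at that time, then
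\begin{equation}\label{eq:near}
-Z'\ge\tfrac12N^2-k\eps,\qquad|Z|\lesssim N^{1+\frac1{2k}},\qquad
|V|\lesssim N\,(1+\log R+R^2N)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
K:=\int_0^1v^2\drr,\qquad W:=\int_1^\infty(v^2+w^2)\drr,
\]
so that $N^2\le K+W+\delta^2$. By \eqref{eq:bog}, $W\le1$ and
$\int_0^1w^2\drr=E(\bs u)-K-W$. By \eqref{eq:small}, $|u|\le\pi/3$ for $r\ge1$.

\smallskip\noindent
\textbf{Step 1.} (The derivative of $Z$.)
Let $M_1:=\min(\|u\|_{L^\infty(0,1)},\pi)$, $c:=\cos M_1$ and $d:=1+c$. Then
$\delta\le d\le2$, and $d=\delta$ whenever $\delta\le\frac12$. Choose $r_0\in(0,1]$ with
$|u(r_0)|=M_1$. On $(0,1]$ we have $\cos u\ge c$ and $w^2\ge4k\,\Lambda u\,\sin u$. Hence
\[
\int_0^1(\cos u-c)\,w^2\drr\ge4k\int_0^{r_0}(\cos u-c)\sin u\;\partial_ru\ud r=2k(1-c)^2.
\]
Since $2k(1-c)^2+8kc=2kd^2$, it follows that
\[
\int_0^1w^2\cos u\drr\ge2k(1-c)^2+c\,\big(E(\bs u)-K-W\big)\ge2kd^2-\eps+(1-d)(K+W).
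\]
The region $r\le1$ contributes at least $(1-k)K+k\int_0^1w^2\cos u\drr$ to \eqref{eq:Z}. The
region $r\ge1$, where $\cos u\ge0$, contributes at least $(1-k-\frac\gamma2)W$. Adding these,
\[
-Z'\ge(1-kd)K+\big(1-\tfrac\gamma2-kd\big)W+2k^2d^2-k\eps.
\]
As $W\le1$, we have $kdW\le k^2d^2+\frac14W$, and therefore
\begin{equation}\label{eq:Zlower}
-Z'\ge(1-kd)K+\tfrac12W+\delta^2-k\eps.
\end{equation}
When $\delta\le\frac1{2k}$, this gives the first bound in \eqref{eq:near}.

\smallskip\noindent
\textbf{Step 2.} (The derivative of $V$.)
For $r\ge1$ we have $\Lambda\big(r^k\tan\frac u2\big)=r^kw/(1+\cos u)$. Integrating from $1$
and using the Cauchy--Schwarz inequality, we get
$|u(r)|\le2|\tan\frac{u(r)}2|\le2(r^{-k}+\sqrt W)$. By \eqref{eq:bog},
\begin{equation}\label{eq:tail}
E(\bs u;r,\infty)\le W+k\,u(r)^2\le9k(W+r^{-2})\qquad\text{for }r\ge1.
\end{equation}
Now \eqref{eq:V} and the choice of $\gamma$ yield
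\[
-2kV'\ge2kK-k\gamma\,E(\bs u;R,\infty)\ge2kK-\tfrac1{10}(W+R^{-2}).
\]
Adding \eqref{eq:Zlower} and using $d\le2$, we obtain \eqref{eq:global}.

\smallskip\noindent
\textbf{Step 3.} (The sizes of $Z$ and $V$.)
Suppose $\delta\le\frac1{2k}$ and $N\ge\eps$. Then $M_1=M(u)$, and we may assume
$u(r_0)=M(u)$ by changing the sign of $u$. From \eqref{eq:delta} and \eqref{eq:excess},
\[
(\pi-u(r_0))^2+W+\int_{r_0}^\infty w^2\drr\lesssim\eps+\delta\lesssim N.
\]
Since $|\Lambda(\pi-u)|\le k|\pi-u|+|w|$, Gronwall's inequality on $[r_0,1]$ gives
\[
2\le\pi-u(1)\le r_0^{-k}(\pi-u(r_0))+\int_{r_0}^1r^{-k}|w|\drr\lesssim r_0^{-k}N^{1/2}.
\]
Thus $r_0^2\lesssim N^{1/k}$. As $N\lesssim1$, we find
\[
\int_0^Lw^2\,r\ud r\le r_0^2\,E(\bs u)+L^2\int_{r_0}^\infty w^2\drr\lesssim N^{1/k}.
\]
Moreover, by Fubini's theorem and \eqref{eq:tail},
\[
\int_0^{LR}(\Lambda u)^2\,r\ud r\le\int_0^{LR}2r\,E(\bs u;r,\infty)\ud r
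\lesssim1+\log R+R^2N.
\]
The remaining bounds in \eqref{eq:near} follow from the Cauchy--Schwarz inequality and
$\|\partial_tu\|_{L^2}\le N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nr}}
We may assume $\eta\le\frac1{2k}$. If the proposition fails, then along a sequence $\eps\to0$
there are solutions $\bs u$ satisfying its hypotheses, and times $s_0\in(a,b)$ with
$\delta(s_0)\ge\eta$. We suppress the index of the sequence and set $\nu:=\eps^{1/3}$.

\smallskip\noindent
\textbf{Step 1.} (Normalization.)
By \eqref{eq:excess}, $N(a),N(b)\lesssim\eps^{1/2}\ll\nu$, whereas $N(s_0)\ge\eta$. Shrinking
the interval around $s_0$, we arrange that
\[
N(a)=N(b)=\nu,\qquad N\ge\nu\ \text{ on }[a,b].
\]
Let $\rho(t)>0$ be the smallest radius such that $E(\bs u(t);\rho(t),\infty)=1$. By
\eqref{eq:fsp}, $\rho$ is $1$-Lipschitz. We rescale so that its maximum on $[a,b]$ is
$\rho(t_*)=1$. Lemma~\ref{lem:key} now applies on all of $[a,b]$, and we take $R:=1/\nu$.

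\smallskip\noindent
\textbf{Step 2.} (A two-bubble at unit scale.)
For small $\eps$, \eqref{eq:global} and $N\ge\nu$ give $-(Z+2kV)'\ge\frac15N^2$ on $[a,b]$.
At both endpoints, \eqref{eq:near} gives $|Z|+|V|\lesssim\nu^{1/2}$. Hence
\begin{equation}\label{eq:N2}
\int_a^bN^2\ud t\lesssim\nu^{1/2}.
\end{equation}
It follows that there is $s_1\in[a,b]\cap[t_*,t_*+\frac12]$ with $N(s_1)\lesssim\nu^{1/4}$
(take $s_1=b$ if $b\le t_*+\frac12$). By Lemma~\ref{lem:var},
\[
\bs u(s_1)=\pm(\bs Q_\lambda-\bs Q_\mu)+o_\cE(1),\qquad\lambda\ll\mu.
\]
We have $\frac12\le\rho(s_1)\le1$, and $E(\bs u(s_1);\rho(s_1),\infty)=1$ lies strictly
between $0$ and $E(\bs Q)$. Therefore $\mu$ stays bounded away from $0$ and $\infty$. Along a
subsequence, $\mu\to\mu_0\in(0,\infty)$ and
\begin{equation}\label{eq:limit}
u(s_1)\to\pm(\pi-Q_{\mu_0})\quad\text{locally uniformly on }(0,\infty).
\end{equation}

\smallskip\noindent
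\textbf{Step 3.} (The solution hardly moves.)
Going from $s_1$ towards $s_0$, let $s_2$ be the first time at which $\delta=\eta$. Let $I$
be the closed interval with endpoints $s_1$ and $s_2$. On $I$ we have $\delta\le\frac1{2k}$,
so \eqref{eq:near} gives
\[
-Z'\ge\tfrac15N^2,\qquad|Z|\lesssim N^{1+\beta},\qquad\text{where }\beta:=\tfrac1{2k}.
\]
For $\theta>0$, integrate the first inequality between the first and the last time in $I$ at
which $N\le\theta$, if there are any. This yields
\[
\int_{I\cap\{N\le\theta\}}N^2\ud t\lesssim\theta^{1+\beta},\qquad\text{hence}\qquad
\int_{I\cap\{\theta/2<N\le\theta\}}N\ud t\lesssim\theta^\beta.
\]
We sum over $\theta=2^{-j}\nu^{1/4}$, $j\ge0$, and use \eqref{eq:N2} on the set where
$N>\nu^{1/4}$. We obtain
\[
\|u(s_2)-u(s_1)\|_{L^2}\le\int_IN\ud t\lesssim\nu^{\beta/4}+\nu^{1/4}\to0.
\]
By \eqref{eq:limit}, $u(s_2)\to\pm(\pi-Q_{\mu_0})$ in $L^2_{\mathrm{loc}}(0,\infty)$. This
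limit has $L^\infty$ norm $\pi$. But $\delta(s_2)=\eta$ means that $\|u(s_2)\|_{L^\infty}$ is
the fixed number $\arccos(\eta-1)<\pi$, a contradiction. \qed

\section{Proofs of the theorems}

Throughout this section $\bs\psi:[0,T_+)\to\cE_{0,m}$ solves \eqref{eq:wm}. In the blow-up
case, $\bs\psi^*$ is a fixed state of finite energy. In the global case it is a linear wave.
For $A>0$ we set
\[
\bs\phi(t):=\bs\psi(t)-\bs\psi^*(t),\qquad
\sigma_A(t):=\begin{cases}T_+-t&\text{if }T_+<\infty,\\ t-A&\text{if }T_+=\infty.\end{cases}
\]
We have
\begin{equation}\label{eq:rad-in}
\lim_{A\to\infty}\limsup_{t\to T_+}E(\bs\psi^*(t);0,\sigma_A(t))=0,
\end{equation}
trivially in the blow-up case and by \eqref{eq:cone} in the global case.

We first check that radiation seen along a sequence of times is present at all times. This
could be deduced from \cite[Section~5]{Cote15}, but here a direct argument is short.

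\begin{lemma}\label{lem:rad}
Suppose that $\|\bs\phi(t_n)\|_{\cE(\tau(t_n)/2,\infty)}\to0$ for some $t_n\to T_+$. Then
\begin{equation}\label{eq:rad-out}
\lim_{t\to T_+}\|\bs\phi(t)\|_{\cE(\sigma_A(t),\infty)}=0\qquad\text{for every }A>0,
\end{equation}
and the following limits exist and are equal:
\begin{equation}\label{eq:en-lim}
\lim_{t\to T_+}E(\bs\phi(t))=\lim_{A\to\infty}\lim_{t\to T_+}E(\bs\psi(t);0,\sigma_A(t)).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{The blow-up case.}
Let $\wt{\bs\psi}$ be the solution of \eqref{eq:wm} with $\wt{\bs\psi}(T_+)=\bs\psi^*$, which
is defined near $T_+$. The difference $h:=\psi-\wt\psi$ solves \eqref{eq:lin} with a source
term bounded by $2k^2|h|/r^2$. Fix $r_1>0$ and $t<T_+$ close to $T_+$. The energy inequality
and Gronwall's inequality give, as $n\to\infty$,
\[
\|\bs h(t)\|_{\cE(r_1+t_n-t,\infty)}\le e^{2k(t_n-t)/r_1}\|\bs h(t_n)\|_{\cE(r_1,\infty)}\to0.
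\]
So $\bs\psi(t)=\wt{\bs\psi}(t)$ for $r>T_+-t$, and \eqref{eq:rad-out} follows from the
continuity of $\wt{\bs\psi}$ at $T_+$.

\smallskip
\textbf{The global case.}
The hypothesis forces $m=0$. Constants may now depend on the suprema of $|\psi|$ and
$|\psi^*|$, which are finite. By \eqref{eq:wm} and \eqref{eq:lin}, the function
$f:=\sqrt r\,\phi$ satisfies $|\partial_t^2f-\partial_r^2f|\lesssim r^{-3/2}$. Let
$t\ge t_n\ge2A$ and $|r-t|\le A$. Both backward characteristics from $(t,r)$ have radius at
least $s-A\ge s/2$ at each time $s\in[t_n,t]$. Integrating along them,
\[
(\partial_tf\pm\partial_rf)(t,r)=(\partial_tf\pm\partial_rf)\big(t_n,r\pm(t-t_n)\big)
+O(t_n^{-1/2}).
\]
We take $L^2(\mathrm{d}r)$ norms and use $\int_{t-A}^{t+A}\phi^2\drr\lesssim A/t$ to get
\[
\|\bs\phi(t)\|_{\cE(t-A,t+A)}\lesssim\|\bs\phi(t_n)\|_{\cE(t_n/2,\infty)}+(A/t_n)^{1/2}.
\]
The left side therefore tends to $0$ as $t\to\infty$, for every $A$. By \eqref{eq:fsp}, its
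linear analogue and \eqref{eq:small}, $\sup_{t\ge0}\|\bs\phi(t)\|_{\cE(t+A,\infty)}\to0$ as
$A\to\infty$. These two facts give \eqref{eq:rad-out}.

\smallskip
It remains to prove \eqref{eq:en-lim}. In both cases $E(\bs\psi(t);0,\sigma_A(t))$ is
monotone in $t$, by \eqref{eq:fsp} and conservation of energy, so it converges as $t\to T_+$.
By the triangle inequality,
\[
\big|E(\bs\phi(t))^{1/2}-E(\bs\psi(t);0,\sigma_A(t))^{1/2}\big|
\le E(\bs\psi^*(t);0,\sigma_A(t))^{1/2}+\|\bs\phi(t)\|_{\cE(\sigma_A(t),\infty)}.
\]
Let $t\to T_+$ and then $A\to\infty$, using \eqref{eq:rad-out} and \eqref{eq:rad-in}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We treat the two cases together, and may assume that $t_n$ is increasing. Since
$\mu_n\ll\tau(t_n)$, Lemma~\ref{lem:rad} applies. Along $t_n$ we have $E(\bs\phi(t_n))\to8k$
and $\delta(\phi(t_n))\to0$. In particular, both sides of \eqref{eq:en-lim} equal $8k$.

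\smallskip\noindent
\textbf{Step 1.} We show that $\delta(\phi(t))\to0$ as $t\to T_+$. Fix $\eta>0$, and let
$\kappa>0$ be small in terms of $\eta$. By Lemma~\ref{lem:rad}, \eqref{eq:rad-in} and
\eqref{eq:small}, we can choose $\sigma=\sigma_A$ such that, for all $t$ close to $T_+$,
\begin{equation}\label{eq:kappa}
|E(\bs\psi(t);0,\sigma(t))-8k|+\|\psi^*(t)\|_{L^\infty(0,\sigma(t))}
+\|\phi(t)\|_{L^\infty(\sigma(t),\infty)}\le\kappa.
\end{equation}
Let $n$ be large. Put $s:=t_n$ in the blow-up case and $s:=t_{n+1}$ in the global case, so
that $\sigma(t)=\sigma(s)-|t-s|>0$ on $[t_n,t_{n+1}]$. Let $\bs u(t)\in\cE$ be the solution
of \eqref{eq:wm} with
\[
\bs u(s,r):=\begin{cases}\bs\psi(s,r)&\text{if }r\le\sigma(s),\\
\big(\psi(s,\sigma(s))\,\sigma(s)/r,\ 0\big)&\text{if }r>\sigma(s).\end{cases}
\]
By (C2), $\bs u(t)=\bs\psi(t)$ for $r\le\sigma(t)$, at all $t\in[t_n,t_{n+1}]$ at which
$\bs u$ exists. So $\bs u$ does not concentrate energy at the origin, and by (C1) it exists
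on the whole of $[t_n,t_{n+1}]$.

By \eqref{eq:kappa}, $|\psi(s,\sigma(s))|\le\kappa$ and $|E(\bs u)-8k|\lesssim\kappa$. Hence,
on $[t_n,t_{n+1}]$,
\[
E(\bs u(t);\sigma(t),\infty)=E(\bs u)-E(\bs\psi(t);0,\sigma(t))\lesssim\kappa.
\]
Together with \eqref{eq:small} and \eqref{eq:kappa}, this gives
\[
|\delta(u(t))-\delta(\phi(t))|\le\|u(t)-\phi(t)\|_{L^\infty}\lesssim\sqrt\kappa.
\]
If $\kappa$ is small enough, Proposition~\ref{prop:nr} thus applies to $\bs u$ for all large
$n$, and yields $\delta(\phi(t))\le2\eta$ on $[t_n,t_{n+1}]$. As $\eta$ was arbitrary,
$\delta(\phi(t))\to0$.

\smallskip\noindent
\textbf{Step 2.} By Step~1 and Lemma~\ref{lem:var}, there are signs $\iota(t)$ and scales
$\wt\lambda(t)\ll\wt\mu(t)$ such that
\[
\bs\phi(t)=\iota(t)\big(\bs Q_{\wt\lambda(t)}-\bs Q_{\wt\mu(t)}\big)+o_\cE(1)
\quad\text{as }t\to T_+.
\]
Since $\sigma_A\le\tau$, \eqref{eq:rad-out} forces $\wt\mu(t)\ll\tau(t)$. To obtain
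continuous scales, define $\lambda(t)$ and $\mu(t)$ by
\[
E(\bs\phi(t);0,\lambda(t))=E(\bs\phi(t);\mu(t),\infty)=2k.
\]
The function $E(\bs Q;0,r)$ is strictly increasing and equals $2k$ at $r=1$. Hence any such
radii satisfy $\lambda/\wt\lambda\to1$ and $\mu/\wt\mu\to1$, and can replace $\wt\lambda$ and
$\wt\mu$ above. At both radii $\iota(t)\phi(t)\to\pi/2$, so the energy density is positive
near them. For $t$ close to $T_+$ they are therefore unique, and continuous in $t$. Finally,
$\iota(t)$ is the sign of the continuous non-vanishing function $\phi(t,\lambda(t))$. It is
thus constant near $T_+$, and taking $t=t_n$ shows that it equals $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $k\in\{1,2\}$ and a forward maximal solution in $\cE$, the sequential decomposition
(\cite[Theorem~1.1]{Cote15}, \cite[Theorem~1.2]{JK}) states the following. There are
$t_n\to T_+$, an integer $J\ge0$, signs $\iota_j$ and scales
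$\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll\tau(t_n)$ such that
\[
\bs\psi(t_n)=\sum_{j=1}^J\iota_j(\bs Q_{\lambda_{j,n}}-\bs\pi)+\bs\psi^*(t_n)+o_\cE(1).
\]
Write $\ell:=\sum_j\iota_j$. If $T_+=\infty$, then $\bs\psi^*$ is a linear wave and $\ell=0$.
If $T_+<\infty$, then $J\ge1$ and $\bs\psi^*\in\cE_{\ell,0}$ does not depend on time. The
energy decouples: $E(\bs\psi)-JE(\bs Q)$ equals $\|\bs\psi^*\|_\cE^2$ in the first case and
$E(\bs\psi^*)$ in the second.

By \eqref{eq:tv}, states in $\cE_{\ell,0}$ have energy at least $|\ell|E(\bs Q)$. So
$J+|\ell|<4$ in both cases. As $|\ell|\le J$ and $J+|\ell|$ is even, three possibilities
remain. Lemma~\ref{lem:rad} applies in each of them, and gives $E(\bs\phi(t))\to4kJ$.

\smallskip\noindent
\textbf{Case 1.} $J=0$. Then $T_+=\infty$, and $\bs\phi(t)=o_\cE(1)$ by \eqref{eq:small}.
This is (i).

\smallskip\noindent
\textbf{Case 2.} $J=1$ and $\ell=\iota\in\{-1,1\}$. Then $T_+<\infty$. The states
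$\bs\pi+\iota\bs\phi(t)$ lie in $\cE_{0,1}$, so by Lemma~\ref{lem:var} they are of the form
$\bs Q_{\lambda(t)}+o_\cE(1)$. By \eqref{eq:rad-out}, $\lambda(t)\ll T_+-t$. This is (ii),
with $\bs\psi_0^*:=\bs\pi-\iota\bs\psi^*\in\cE_{0,1}$.

\smallskip\noindent
\textbf{Case 3.} $J=2$ and $\ell=0$. Theorem~\ref{thm:2} gives (iii) or (iv).
\end{proof}

\end{document}
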